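\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\calt}{{\cal T}}
\newcommand{\Ri}{\overrightarrow}
\newcommand{\wo}{\widehat{\omega}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{{\bf Algebraic integration of Lie bialgebroids\\ and Poisson varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Lie bialgebroid on an algebraic groupoid over $\Qb$ comes from
an algebraic Poisson groupoid structure if and only if it is compatible with
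$p$-th powers modulo almost all primes. We determine which Poisson varieties
have an algebraic symplectic groupoid over a dense open set, and show that,
when the leaves are algebraic and rationally connected, this too is decided
modulo primes. Finally, every Poisson variety with algebraic leaves has an
algebraic symplectic realization over a dense open set, even if it has no such
groupoid.
\end{abstract}

\section{Introduction}

Three theorems govern the Lie theory of Poisson manifolds. Karasev
\cite{Karasev} and Weinstein \cite{Weinstein}, completing Lie's work on
function groups, showed that symplectic realizations always exist. Mackenzie
and Xu \cite{MX} showed that a Lie bialgebroid integrates to a Poisson
structure on a groupoid with simply connected source fibres. Crainic and
Fernandes \cite{CF} found the obstruction to the existence of a symplectic
groupoid, in the variation of the symplectic areas of spheres. For holomorphic
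versions of realization and integration, see \cite{BX} and \cite{LSX}.

Many of the Poisson structures met in practice are algebraic. The general
constructions, however, use flows and universal covers, and neither is
available in algebraic geometry. Algebraic symplectic groupoids have been
found in particular cases, such as double Bruhat cells \cite{LM} and cluster
varieties \cite{LR}. The purpose of this paper is to give general algebraic
counterparts of the three theorems. It turns out that the topological
conditions of the smooth theory can be replaced by arithmetic ones.

In characteristic $p$, the $p$-th power of a right invariant vector field is
again a right invariant vector field. The Lie algebroid of an algebraic
groupoid therefore acquires an operation $X\mapsto X^{[p]}$ on reduction modulo
$p$. Our first result, Theorem~\ref{thm:main}, says that a Lie bialgebroid on
an algebraic groupoid over $\Qb$ with connected source fibres integrates to an
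algebraic Poisson groupoid structure exactly when
$$
d_*(X^{[p]})=L_X^{\,p-1}d_*X
$$
for almost all $p$. This result is global, and there is no assumption on
fundamental groups or on the orbits.

We next ask whether a groupoid exists at all. A Poisson variety has an
algebraic symplectic groupoid over some dense open set if and only if its
leaves are algebraic and their symplectic forms extend to a closed rational
2-form (Theorem~\ref{thm:criterion}). Suppose that the leaves are algebraic and
that their smooth projective models have no holomorphic 1-forms or 2-forms.
Over $\Qb$ we then show that the groupoid exists if and only if, for almost all
$p$, the $p$-th power of each inner derivation of the Lie algebra of rational
1-forms is inner (Theorem~\ref{thm:hasse}). This is a local--global form of
Lie's third theorem.

These conditions fail in simple examples. Nevertheless, every Poisson variety
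with algebraic leaves has an algebraic symplectic realization over a dense open
set (Theorem~\ref{thm:real}). Thus realizations and groupoids, which arise
together in the smooth theory, separate in algebraic geometry.

The results fall short of a complete algebraic theory in three respects.
Those of \S5 and \S6 are birational, and say nothing about a prescribed
singular point of the Poisson structure. We do not know whether the hypotheses
on the leaves in Theorem~\ref{thm:hasse} can be removed. For transcendental
leaves, we reduce the realization problem to a Poincar\'e lemma but do not
decide it.

The arithmetic input is the solvable case of Grothendieck's $p$-curvature
conjecture, due to D.~and G.~Chudnovsky \cite{CC}, Andr\'e \cite{Andre} and
Bost \cite{Bost}. Our part is to reduce both integration problems to this case.

In \S2 we put that theorem in relative form. In \S3 we attach a flat torsor to
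a Lie bialgebroid, and in \S4 we prove the integration theorem. Symplectic
groupoids are treated in \S5 and realizations in \S6. The Poincar\'e lemma
needed in \S6 is proved in the appendix.

\section{Flat torsors}

Throughout, $k$ is an algebraically closed subfield of $\C$, and varieties are
smooth and irreducible. When $k=\Qb$, any finite collection of algebraic data
has a model over a ring of $S$-integers of a number field. A statement holds
{\em for almost all $p$} if it holds modulo all but finitely many maximal
ideals of this ring, $p$ being the residue characteristic.

Let $f\colon V\to B$ be a smooth morphism and $E$ a vector bundle on $B$. A
{\em flat torsor} is a torsor $\calt$ under $f^*E$, together with a rule which
assigns to each local section $s$ a closed relative 1-form $\nabla s$ with
values in $f^*E$, such that $\nabla(s+e)=\nabla s+d_{V/B}e$. On the fibre over
$b\in B(\C)$ it has a monodromy homomorphism $H_1(V_b,{\mathbb Z})\to E_b$. In
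characteristic $p$ its {\em $p$-curvature} is defined on vertical vector fields
by
\begin{equation}\label{eq:pcurv}
\psi(v)=\nabla s(v^p)-v^{p-1}\bigl(\nabla s(v)\bigr).
\end{equation}
This is independent of $s$, additive in $v$, and satisfies
$\psi(hv)=h^p\psi(v)$; see \cite[\S\S5,\,7]{Katz}. A closed relative 1-form
defines a flat torsor, whose $p$-curvature vanishes if the form is exact.

The following is the case of a vector group in \cite[Theorem~2.9]{Bost}; see
also \cite{Andre}, \cite{CC}.

\begin{thm}\label{thm:bost}
Let $\calt$ be a flat torsor on a variety over $\Qb$, the base $B$ being a
point. If its $p$-curvature vanishes for almost all $p$, then its monodromy is
finite, and hence zero.
\end{thm}

\begin{pro}\label{pro:flat}
Let $\calt$ be a flat torsor for $f\colon V\to B$. Suppose that either
\begin{enumerate}
\item[(i)] its monodromy vanishes on the fibres over a subset of $B(\C)$ which
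is dense in the classical topology; or
\item[(ii)] $k=\Qb$ and its $p$-curvature vanishes for almost all $p$.
\end{enumerate}
Then $\calt$ has a flat algebraic section over $f^{-1}(B')$, for some dense
Zariski open $B'\subseteq B$.
\end{pro}

\pf
By Theorem~\ref{thm:bost}, condition (ii) implies (i), with dense subset
$B(\Qb)$. Assume (i). Since $f$ is a submersion, a loop in one fibre moves
continuously into the neighbouring fibres, and its monodromy varies
continuously. So the monodromy vanishes on every fibre.

Choose a finitely generated field of definition, and a point $b\in B(\C)$ which
is generic over it. The flat torsor on the generic fibre of $f$ has a class in
the first algebraic de Rham cohomology group, which vanishes exactly when there
is a flat section. After extension of scalars to $\C$ by means of $b$,
Grothendieck's comparison theorem \cite{Groth} identifies this class with the
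monodromy on $V_b$. Hence there is a flat section on the generic fibre, and it
spreads out over an open subset of $B$.
\qed

We need two elementary facts about rational forms.

\begin{lem}\label{lem:trace}
Let $K_0\subseteq K\subseteq L$ be finitely generated extensions of $k$. An
element of $\Omega^j_{K/K_0}$ which is exact in $\Omega^\bullet_{L/K_0}$ is
exact in $\Omega^\bullet_{K/K_0}$.
\end{lem}

\pf
A primitive is defined over some finitely generated $K$-subalgebra of $L$.
Reducing modulo a maximal ideal, we get a primitive over a finite extension
$K'$ of $K$. Now apply the trace, which commutes with $d$, and divide by
$[K':K]$.
\qed

Next let $D$ be a prime divisor on a variety. Near its generic point choose
\'etale coordinates $(t,y_1,y_2,\ldots)$ with $D=\{t=0\}$. They identify the
formal neighbourhood of $D$ with the product of $D$ and a formal disc. Expand a
rational form as $dt\wedge\sum\rho_jt^j+\sum\rho'_jt^j$, where $\rho_j,\rho'_j$
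are rational forms on $D$, and let $\Res_D$ be the coefficient $\rho_{-1}$. A
derivative in $t$ has no term in $t^{-1}$, so that
\begin{equation}\label{eq:res}
\Res_D\circ\, d=-d\circ\Res_D
\end{equation}
in every characteristic. The same applies to relative forms, if $D$ dominates
the base and the $y_i$ include coordinates on the base. The construction
commutes with reduction for almost all $p$. Over $\C$, the residue of a closed
form represents its residue in the Gysin sequence, up to the usual constant, as
one sees by integrating over tubes.

\section{The torsor of a Lie bialgebroid}

An {\em algebraic groupoid} is a groupoid $G\rightrightarrows P$ in varieties
whose source $\alpha$ and target $\beta$ are smooth. We always assume that the
$\alpha$-fibres are connected. The Lie algebroid $A=AG$ is the restriction of
$\ker T\alpha$ to the units. For a local section $K$ of $\wedge^jA$ we write
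$\Ri K$ for its right invariant extension; for a function, $\Ri f=\beta^*f$.
The Schouten bracket is normalized so that $[X,\cdot\,]=L_X$ and
$[\pi,f]=-\pi^\#(df)$.

We use the description of Lie bialgebroids given in \cite{KS}. A Lie
bialgebroid structure on $A$ is a derivation $d_*$ of degree one of the sheaf
$\wedge^\bullet A$, with $d_*^2=0$, which is also a derivation of the Schouten
bracket. A Poisson groupoid structure $\pi$ on $G$ has Lie bialgebroid
$(A,d_*)$ when
\begin{equation}\label{eq:inf}
[\pi,\Ri K]=\Ri{d_*K}\qquad\mbox{for all }K;
\end{equation}
see \cite[\S4]{MX} and \cite{ILX}. The units of a Poisson groupoid form a
coisotropic subvariety.

Fix $G$ and $d_*$. For a local bivector field $b$ on $G$, put
$D_b(K)=[b,\Ri K]-\Ri{d_*K}$. If $K$ has degree $j$, then
\begin{align}
D_b(K\wedge K')&=D_b(K)\wedge\Ri{K'}+(-1)^j\,\Ri K\wedge D_b(K'),\label{eq:D1}\\
D_b[K,K']&=[D_b(K),\Ri{K'}]+(-1)^{j-1}[\Ri K,D_b(K')].\label{eq:D2}
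\end{align}
Let $\calt\subseteq\wedge^2TG$ be defined by the condition $D_b(f)=0$ for all
local functions $f$ on $P$, that is,
$$
b^\#(\beta^*df)=-\Ri{d_*f}.
$$
These equations are consistent, because $\beta$ is a submersion and the
identity $d_*[f,g]=0$ says that $[d_*f,g]$ is skew in $f$ and $g$. So $\calt$
is a torsor under $\wedge^2\ker T\beta$. By left translation this bundle is
$\alpha^*\!\wedge^2\!A'$, where $A'$ is the restriction of $\ker T\beta$ to the
units.

\begin{lem}\label{lem:torsor}
The formula
$$
\nabla b(\Ri X)=-D_b(X)=[\Ri X,b]+\Ri{d_*X}
$$
makes $\calt$ a flat torsor for $\alpha\colon G\to P$. In characteristic $p$,
the value $\psi(\Ri X)$ of its $p$-curvature is the right invariant extension
of $d_*(X^{[p]})-L_X^{\,p-1}d_*X$.
\end{lem}

\pf
Let $b$ be a local section of $\calt$. By (\ref{eq:D1}) we have
$D_b(fX)=\beta^*f\,D_b(X)$, so $\nabla b$ is a 1-form along the
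$\alpha$-fibres. Applying (\ref{eq:D2}) to $X$ and $f$ gives
$[D_b(X),\beta^*f]=0$, so this form has values in $\wedge^2\ker T\beta$. Left
and right invariant vector fields commute, so on $\alpha^*\!\wedge^2\!A'$ the
operator $[\Ri X,\cdot\,]$ is the ordinary derivative along the
$\alpha$-fibres. Thus $\nabla(b+e)=\nabla b+de$, and (\ref{eq:D2}) for two
sections of $A$ says that $\nabla b$ is closed.

In characteristic $p$ we have $L_{v^p}=(L_v)^p$ on multivector fields, since
both sides are derivations and they agree on functions and vector fields. The
terms involving $b$ in (\ref{eq:pcurv}) therefore cancel, and the stated
expression remains.
\qed

The conormal bundle of the units is dual to $A'$. Hence $\calt|_P$ has a unique
section $b_0$ which vanishes on pairs of conormal vectors.

\begin{pro}\label{pro:sections}
A bivector field $\pi$ on $G$ is a Poisson groupoid structure with Lie
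bialgebroid $(A,d_*)$ if and only if it is a flat section of $\calt$ and
$\pi|_P=b_0$. This holds for both algebraic and holomorphic $\pi$.
\end{pro}

\pf
By (\ref{eq:D1}), being a flat section of $\calt$ is equivalent to
(\ref{eq:inf}). Since the units of a Poisson groupoid are coisotropic, the
conditions are necessary. Suppose that they hold.

For every $K$ we have $[[\pi,\pi],\Ri K]=2\,\Ri{d_*^2K}=0$. Taking $K$ of
degree zero shows that $[\pi,\pi]$ is a section of
$\wedge^3\ker T\beta=\alpha^*\!\wedge^3\!A'$. Taking $K$ of degree one shows
that it is constant on the $\alpha$-fibres. The ideal of the units is closed
under the bracket defined by $\pi$, so $[\pi,\pi]$ vanishes on triples of
conormal vectors. It is therefore zero along the units, and hence everywhere.

For multiplicativity we regard $\pi$, as in \cite{BC}, as a function on the
groupoid $H=T^*G\times_GT^*G$ over $A^*\times_PA^*$. We must show that
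$\pi(hh')=\pi(h)+\pi(h')$. The source fibres of $H$ are affine bundles over
those of $G$, and so are connected. Their tangent spaces are spanned by right
invariant vector fields of two kinds: the diagonal cotangent lifts of the
$\Ri X$, and the vertical lifts of the $\beta^*df$ to either factor. By
(\ref{eq:inf}), the derivative of $\pi$ along such a field at $h$ is, up to
sign, $d_*X$ evaluated on the target of $h$, or $d_*f$ evaluated on one
component of that target. Since $hh'$ and $h$ have the same target,
$\pi(hh')-\pi(h)$ is constant as $h$ moves in a source fibre. When $h$ is a
unit we have $\pi(h)=0$, by the definition of $b_0$, so the constant is
$\pi(h')$.
\qed

\section{Algebraic integration of Lie bialgebroids}

We can now prove the algebraic form of \cite[Theorem~4.1]{MX}.

\begin{thm}\label{thm:main}
Let $G\rightrightarrows P$ be an algebraic groupoid over $k$, and let $d_*$ be
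an algebraic Lie bialgebroid structure on $AG$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has an algebraic Poisson groupoid structure with Lie bialgebroid
$(AG,d_*)$;
\item[(ii)] $G(\C)$ has a holomorphic Poisson groupoid structure with this Lie
bialgebroid.
\end{enumerate}
If $k=\Qb$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] for almost all $p$, and all local sections $X$ of the reduction
of $AG$,
$$
d_*(X^{[p]})=L_X^{\,p-1}d_*X .
$$
\end{enumerate}
The Poisson structure is unique. It always exists if the general
$\alpha$-fibre has first Betti number zero.
\end{thm}

\pf
Clearly (i) implies (ii). If (i) holds and $k=\Qb$, then $\calt$ has a flat
section for almost all $p$, and Lemma~\ref{lem:torsor} gives (iii).

Conversely, assume (ii), or (iii), or the condition on the Betti number. In
each case Proposition~\ref{pro:flat} applies to $\calt$, and gives a flat
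algebraic section $\pi$ over $\alpha^{-1}(U)$ for a dense open $U\subseteq P$.
By adding the pullback of a section of $\wedge^2A'$ over $U$, we arrange that
$\pi=b_0$ at the units over $U$.

It rem
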